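\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Prd}{Prd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SU}{SU}

\begin{document}

\title[Outer forms of type $A$ with infinite genus]
{A short construction of outer forms of type $A$ with infinite genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the embedding theorem by which Tikhonov obtained
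outer forms of type $A_2$ with infinite genus. The proof uses the variety of
symmetric elements with a prescribed reduced characteristic polynomial. It
works in every degree and every characteristic, and it yields outer forms of
type $A_\ell$ with infinite genus for all $\ell\ge 2$.
\end{abstract}

\maketitle

Let $G$ be an absolutely almost simple algebraic group defined over a field
$K$. The following invariant measures how far $G$ is from being determined,
among its $K$-forms, by its maximal tori.

\begin{definition}[{\cite[Def.~6.1]{ChRaRa15}}]
Consider the $K$-forms $G'$ of $G$ such that exactly the same $K$-tori, up to
$K$-isomorphism, occur as maximal tori in $G$ and in $G'$. Their
$K$-isomorphism classes make up the genus ${\bf gen}_K(G)$.
\end{definition}

Over finitely generated fields of good characteristic the genus is expected to
be finite (see \cite[\S 8]{RaRa20}). Over large fields it need not be.
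Iterated function fields give quaternion algebras with the same maximal
subfields \cite{GaSa10}, and infinite families of such division algebras in
degree $2$ \cite{Me14} and in any prime degree \cite{Ti16}; see also
\cite{Ch07} and \cite{KrLi24} for algebras of arbitrary degree. These families
produce inner forms of type $A$ with infinite genus. Type $G_2$ is treated in
\cite{BeGiLe16}, and outer type $A_2$ in \cite{Ti24}.

Groups of outer type $A$ come from algebras with involution. Throughout, $F/K$
is a separable quadratic field extension with non-trivial automorphism
$\sigma$. By an $F/K$-involution we mean an involution of an $F$-algebra that
acts on $F$ as $\sigma$. For two $F$-algebras with such involutions, an
embedding $(L,\phi)\hookrightarrow(\cA,\tau)$ is an injective $F$-algebra
homomorphism $\varepsilon$ satisfying $\varepsilon\phi=\tau\varepsilon$.

The main theorem of \cite{Ti24} (Theorem~8 of the arXiv version) assumes that
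the characteristic is not $2$ or $3$. Given a set of division $F$-algebras of
degree $3$ with $F/K$-involutions, it enlarges $F/K$, injectively on the
$3$-torsion of the Brauer group, so that every cubic field extension with
involution embeds in each of the given algebras. The proof there handles one
cubic extension and one algebra in four stages: it makes the extension cyclic,
embeds it with the help of a Severi--Brauer variety, recovers the quadratic
subfield by a transfer, and matches the involutions using their classification
by $3$-fold Pfister forms.

In this note the four stages are replaced by a single one. To embed a field
with involution is to find a symmetric element with a given reduced
characteristic polynomial, so we adjoin a generic such element. One exact
sequence of divisors shows that no Brauer class is lost
(Lemma~\ref{l:generic}). The usual tower of function fields, as in
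\cite{GaSa10}, \cite{Me14} and \cite{Ti16}, then gives Theorem~\ref{th:main},
which contains the theorem of \cite{Ti24}. Its proof needs only textbook facts
on simple algebras and Galois cohomology. The earlier work behind the lemma is
described in Remark~\ref{r:credit}.

We use the following notation. Algebras have degree $n\ge 2$, the reduced
characteristic polynomial of an element $a$ is $\Prd_a$, and $\Sym(\cA,\tau)$
is the $K$-space of elements fixed by $\tau$. A subscript indicates extension
of scalars. If $K'/K$ is a regular field extension, then $FK':=F\otimes_K K'$
is a field, quadratic over $K'$ and regular over $F$. In particular,
irreducible polynomials over $F$ stay irreducible over $FK'$. We call $K'/K$
\emph{admissible} if it is regular and $\Br(F)\to\Br(FK')$ is injective. For
extensions of $K'$, the same word refers to the quadratic extension $FK'/K'$.
Admissibility is transitive. It also passes to directed unions, since an
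algebra split by the union is split by one of its members.

The whole argument rests on the next lemma.

\begin{lemma}\label{l:generic}
Let $\cA$ be a central simple $F$-algebra of degree $n$ with an
$F/K$-involution $\tau$. Let $f\in K[t]$ be a monic separable polynomial of
degree $n$ that is irreducible over $F$. Then
$$
X=X(\cA,\tau,f):=\{a\in\Sym(\cA,\tau)\mid \Prd_a=f\}
$$
is a geometrically integral affine $K$-variety, and $K(X)/K$ is admissible.
\end{lemma}

\begin{proof}
Since $\Prd_{\tau(a)}=\sigma(\Prd_a)$, the equation $\Prd_a=f$ defines a closed
$K$-subscheme $X$ of the affine space $\Sym(\cA,\tau)$. By Galois descent,
$\Sym(\cA,\tau)\otimes_K F=\cA$. Thus $X_F=\{a\in\cA\mid\Prd_a=f\}$, and the
involution plays no further role.

Let $N/F$ be any finite Galois extension splitting $\cA$ and $f$, and let
$\Gamma$ be its Galois group. Write $\cA_N=\End_N(V)$ and
$f=\prod_{i=1}^n(t-\lambda_i)$. The $\lambda_i$ are distinct, so an operator
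with characteristic polynomial $f$ is the same as a decomposition of $V$ into
$n$ ordered lines, namely its eigenlines for $\lambda_1,\dots,\lambda_n$. This
remains true over any commutative $N$-algebra. Hence
$$
X_N\cong Y\setminus\Delta,\qquad\text{where } Y=\PP(V)^n
\text{ and } \Delta=\{\det(v_1,\dots,v_n)=0\}.
$$
Therefore $X$ is geometrically integral, and $K(X)/K$ is regular.

By the Skolem--Noether theorem, each $\gamma\in\Gamma$ acts on $\cA_N$ as
conjugation by a $\gamma$-semilinear bijection $g_\gamma$ of $V$, unique up to
a scalar. If $av=\lambda v$, then
$\gamma(a)\,g_\gamma v=\gamma(\lambda)\,g_\gamma v$. So $\gamma$ acts on $X_N$
by applying $g_\gamma$ to the $n$ lines and permuting them as it permutes the
roots $\lambda_i$. This rule extends the action of $\Gamma$ to $Y$, and
$\Delta$ is stable. A divisor on $Y$ is principal exactly when its multidegree
is zero, so we obtain an exact sequence of $\Gamma$-modules
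$$
0\longrightarrow N(X)^\times/N^\times\longrightarrow\Div(Y)
\xrightarrow{\ \deg\ }\Z^n\longrightarrow 0 .
$$

Since $f$ is irreducible over $F$, the group $\Gamma$ permutes the coordinates
of $\Z^n$ transitively. Thus $(\Z^n)^\Gamma$ is generated by
$(1,\dots,1)=\deg\Delta$, and $\Div(Y)^\Gamma\to(\Z^n)^\Gamma$ is onto.
Moreover, $H^1(\Gamma,\Div(Y))=0$ by Shapiro's lemma, because $\Gamma$ permutes
the basis of prime divisors. The long exact sequence gives
$H^1(\Gamma,N(X)^\times/N^\times)=0$. Consequently the restriction map
$$
\Br(N/F)=H^2(\Gamma,N^\times)\longrightarrow
H^2(\Gamma,N(X)^\times)=\Br(N(X)/F(X))
$$
is injective. Every class in $\Br(F)$ is split by some such $N$, so
$\Br(F)\to\Br(F(X))$ is injective.
\end{proof}

\begin{remark}\label{r:credit}
The variety $X$ is a concrete model of the homogeneous spaces of embeddings
studied in \cite[Appendix]{PrRa10} and \cite{Le14}. The divisor argument is the
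standard one for Amitsur's theorem \cite[\S 5.4]{GiSz06}. With $L=F[t]/(f)$,
the variety $X_F$ is open in the Weil transfer to $F$ of the Severi--Brauer
variety of $\cA_L$. Brauer kernels of such transfers are known, and were used
by Chipchakov to build fields with analogous embedding properties for algebras
without involution (see \cite[Th.~1.2, Prop.~2.8]{Ch07} and the references
there). The observation made here is that symmetric elements descend this open
set to $K$, so that the same function field also takes care of the involution.
\end{remark}

\begin{theorem}\label{th:main}
Let $F/K$ be a separable quadratic field extension, of any characteristic, with
non-trivial automorphism $\sigma$. There are a field extension $E/F$ and a
subfield $T\subset E$, regular over $K$, such that $[E:T]=2$ and

{\rm (1)} $E=TF$, and the non-trivial $T$-automorphism $\sigma_E$ of $E$
extends $\sigma$;

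{\rm (2)} the restriction map $\Br(F)\to\Br(E)$ is injective;

{\rm (3)} every $F/K$-involution $\theta$ of a central simple $F$-algebra $\cB$
extends to an $E/T$-involution $\theta_E$ of $\cB_E$;

{\rm (4)} for every $n\ge2$, every central simple $E$-algebra $\cA$ of degree
$n$ with an $E/T$-involution $\tau$, and every separable field extension $L/E$
of degree $n$ with an automorphism $\phi$ of order two extending $\sigma_E$,
there is an embedding $(L,\phi)\hookrightarrow(\cA,\tau)$.
\end{theorem}

Cubic extensions are separable in characteristic $\ne3$. So the case $n=3$
gives the theorem of \cite{Ti24}, with one pair $E/T$ serving for all sets of
algebras.

\begin{proof}
We define admissible extensions $K=K_0\subset K_1\subset\cdots$ and put
$F_i=FK_i$. Given $K_i$, let $(X_j)_{j\in J}$ be the varieties of
Lemma~\ref{l:generic} for all isomorphism classes of triples $(\cA,\tau,f)$
over $F_i/K_i$, of all degrees. Let $K_{i+1}$ be the directed union of the
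function fields of the finite products $X_{j_1}\times\dots\times X_{j_r}$ with
distinct indices. Each of these fields is reached from $K_i$ by $r$
applications of the lemma, because the polynomials stay irreducible at every
step. Hence $K_{i+1}/K_i$ is admissible, and every $X_j$ has a
$K_{i+1}$-point.

Put $T=\bigcup_i K_i$ and $E=FT$. Then $T/K$ is admissible, which gives (1) and
(2). For (3), take $\theta_E=\theta\otimes\sigma_E$.

Let $(\cA,\tau)$ and $(L,\phi)$ be as in (4). The fixed field $L^\phi$ is
separable of degree $n$ over $T$, and $L=EL^\phi$. Write $L^\phi=T(\alpha)$,
and let $f\in T[t]$ be the minimal polynomial of $\alpha$. Since $L=E(\alpha)$,
the polynomial $f$ is irreducible over $E$.

Choose an $E$-basis of $\cA$ that consists of symmetric elements and contains
$1$. For large $i$, its structure constants lie in $F_i$ and $f\in K_i[t]$. The
$F_i$-span $\cA_i$ of this basis is then a $\tau$-stable central simple
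$F_i$-algebra with $(\cA_i)_E=\cA$, and $f$ is irreducible over $F_i$. By
construction, $X(\cA_i,\tau,f)$ has a point over $K_{i+1}\subset T$. This is an
element $a\in\cA$ with $\tau(a)=a$ and $\Prd_a=f$. Then $f(a)=0$, so
$\alpha\mapsto a$ defines an injective $E$-homomorphism
$\varepsilon:L\to\cA$. The maps $\varepsilon\phi$ and $\tau\varepsilon$ are
equal, since both send $\sum e_k\alpha^k$ to $\sum\sigma_E(e_k)a^k$ for
$e_k\in E$.
\end{proof}

It remains to apply the theorem to a field with enough division algebras.

\begin{corollary}\label{c:algebras}
There is a quadratic extension $E/T$ of fields of characteristic $0$ with the
following property. For each $n\ge2$ there are central division $E$-algebras
$\cA_1,\cA_2,\dots$ of degree $n$ that admit $E/T$-involutions and satisfy
$[\cA_m]\ne\pm[\cA_{m'}]$ for $m\ne m'$. Every field extension $L/E$ of degree
$n$ with an $E/T$-involution embeds in $(\cA_m,\tau)$, for every $m$ and every
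$E/T$-involution $\tau$ of $\cA_m$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:main} to $K=\mathbb{R}(x,y)$ and $F=\CC(x,y)$. Fix a
primitive $n$th root of unity $\zeta$. For $c\in\CC(x)^\times$, let $(c,y)_n$
be the symbol $F$-algebra with generators $u,v$ and relations
$$
u^n=c,\qquad v^n=y,\qquad vu=\zeta uv .
$$
Its residue at the $y$-adic valuation is, up to inversion, the class of $c$
modulo $n$th powers. So $c\mapsto[(c,y)_n]$ embeds
$\CC(x)^\times/\CC(x)^{\times n}$ in $\Br(F)$, and by (2) in $\Br(E)$. Hence
the algebras $\cA_m=(x-m,y)_n\otimes_F E$ satisfy $[\cA_m]\ne\pm[\cA_{m'}]$ for
$m\ne m'$. They have exponent $n$, so they are division algebras.

Since $\sigma(\zeta)=\zeta^{-1}$ and $x-m,\,y\in K$, the relations show that
$(x-m,y)_n$ has an $F/K$-involution fixing $u$ and $v$. It extends to $\cA_m$
by (3). The last assertion is (4).
\end{proof}

In terms of algebraic groups, this reads as follows.

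\begin{corollary}\label{c:groups}
There is a field $T$ over which, for every $\ell\ge2$, infinitely many pairwise
non-isomorphic outer forms of type $A_\ell$ share one and the same infinite
genus.
\end{corollary}

\begin{proof}
Take $n=\ell+1$ in Corollary~\ref{c:algebras}, and choose an $E/T$-involution
$\tau_m$ of each $\cA_m$. The groups $G_m=\SU(\cA_m,\tau_m)$ are simply
connected outer forms of type $A_\ell$ over $T$.

By \cite[Prop.~2.3]{PrRa10}, the maximal $T$-tori of $G_m$ are the tori given
by the equations $z\,\tau_m(z)=1$ and $N_{L/E}(z)=1$ in the $\tau_m$-stable
commutative \'etale $E$-subalgebras $L\subset\cA_m$ of dimension $n$. Such an
$L$ is a field, because $\cA_m$ is a division algebra. So $(L,\tau_m|_L)$
embeds in every $(\cA_{m'},\tau_{m'})$, and all the groups $G_m$ have the same
maximal $T$-tori up to isomorphism.

Finally, for $n\ge3$ an isomorphism $G_m\cong G_{m'}$ comes from an isomorphism
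$(\cA_m,\tau_m)\cong(\cA_{m'},\tau_{m'})$ of $T$-algebras with involution
\cite[Th.~26.9]{KnMeRoTi98}. Either this map is $E$-linear, or its composite
with $\tau_m$ is an $E$-linear anti-isomorphism. Thus
$[\cA_m]=\pm[\cA_{m'}]$, and $m=m'$.
\end{proof}

\end{document}
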